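\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ad}{\operatorname{ad}}

\title{Higher order Painlev\'{e} systems of arbitrary affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuji and Suzuki obtained Sasano's coupled Painlev\'{e} VI system from the two lowest flows of a Drinfeld-Sokolov hierarchy of type $D^{(1)}_{2n+2}$.
We treat every affine Lie algebra, every graded Heisenberg subalgebra and any finite set of flows.
The similarity reduction is always a polynomial Hamiltonian system in global canonical coordinates, with affine Weyl group symmetry and the Painlev\'{e} property.
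For non-resonant parameters, each pole of each solution is removed by a B\"{a}cklund transformation.
An example shows that this can fail for resonant parameters.
\end{abstract}

\section{Introduction}

An affine Lie algebra and a graded Heisenberg subalgebra of it determine a hierarchy of soliton equations, the Drinfeld-Sokolov hierarchy \cite{DS,GHM}.
Its self-similar solutions satisfy equations of Painlev\'{e} type, for instance the systems of Noumi and Yamada \cite{NY1}.
Fuji and Suzuki \cite{FS1} studied the algebra $D^{(1)}_{2n+2}$ with the gradation $(1,1,0,1,0,\ldots,1,0,1,1)$.
They kept the two lowest times and put the others equal to zero.
They then identified the reduction with Sasano's system \cite{S}, a polynomial Hamiltonian system of order $2n$ with affine Weyl group symmetry.

Hamiltonian forms have also been found for one subalgebra in type $E^{(1)}_6$ \cite{FS2} and for several series in type $A$ \cite{FS3,Su1}.
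Recently Suzuki \cite{Su2} treated the partitions $(n+1,\ldots,n+1)$ in type $A$, with the times of degree one.
He points out that no universal method of writing the reductions as Hamiltonian systems is known, and that their invariants have to be found case by case.
Liu, Wu and Zhang \cite{LWZ} obtained the reduction and its Weyl group symmetry for all affine Lie algebras, in the case of the principal Heisenberg subalgebra.

In this paper we give a universal method.
Take any affine Lie algebra, twisted or untwisted, any graded Heisenberg subalgebra, and any finite set of times $t_1,\ldots,t_K$.
No regularity is assumed.
The times vary in the complement $\TT\subset\CC^K$ of an explicit finite set of hyperplanes.
We prove the following.
\begin{enumerate}
\item
The similarity reduction, written on the Borel subalgebra as in \cite{FS1}, is equivalent to a Hamiltonian system
\begin{equation}\label{Ham}
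	\frac{\partial q_i}{\partial t_k}=\frac{\partial H_k}{\partial p_i},\quad
	\frac{\partial p_i}{\partial t_k}=-\frac{\partial H_k}{\partial q_i}\quad
	(i=1,\ldots,\nu;\ k=1,\ldots,K).
\end{equation}
The $H_k$ are polynomials in $q$, $p$ and a parameter $\kappa$, with coefficients regular on $\TT$ (Theorem \ref{Thm:Ham}).
The order, the coordinates and the Hamiltonians are given by the formulas \eqref{Order}, \eqref{Def:qp} and \eqref{Def:H}.
The invariants coming from the torus symmetry are given by \eqref{Invariant}.
\item
The affine Weyl group acts by birational canonical transformations (Theorem \ref{Thm:Weyl}).
\item
For every $\kappa$, every solution is meromorphic on the universal covering of $\TT$ (Theorem \ref{Thm:PP}).
\item
If $\kappa$ lies on no reflection hyperplane, then every pole of every solution is removed by an element of the affine Weyl group (Theorem \ref{Thm:Pole}).
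This condition cannot be omitted (Proposition \ref{Prop:Counter}).
\end{enumerate}
For example, the hierarchy of \cite{FS1} with the times $t_1,\ldots,t_{N+1}$, where $N$ is odd, gives a system of order $(4n+2)N-2n-2\gcd(N,n+1)$.
The case $N=1$ is the reduction studied in \cite{FS1}.
We also obtain systems with $E^{(1)}_7$ and $E^{(1)}_8$ symmetry, of orders $14$ and $12$ among others.
We do not attempt to match our coordinates with those of the previously named systems.

The reductions are isomonodromy equations with one irregular singular point, which is in general ramified.
For unramified singular points, Hamiltonian structures are known in great generality \cite{Bo,F,Y,BHH}.
When the leading term is regular semisimple, Sun \cite{Sun} describes them in Wakimoto coordinates, with Heisenberg modes as Hamiltonians.
This is close in spirit to \eqref{Def:H}.
The ramified case of rank two is treated in \cite{MA}, and symplectic moduli spaces for homogeneous singularities are constructed in \cite{BBMY}.
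The Painlev\'{e} property is due to Miwa and Malgrange \cite{Mi,Ma} when the leading matrix has distinct eigenvalues.
In our setting this condition usually fails in a matrix representation.
Statement 4 is a higher order analogue of the description of Okamoto's spaces by Noumi, Takano and Yamada \cite{NTY}.

We use several known ideas.
They are Kirillov's polarizations \cite{Ki}, the $1$-form of Its, Lisovyy and Prokhorov \cite{ILP}, the Weyl group action of Noumi and Yamada \cite{NY2}, and the $\bar\partial$-dressing method \cite{ZM}.
The main new point is a polarization which does not depend on the times and exists for every Heisenberg subalgebra.

Section \ref{Sec:Lie} fixes the Lie algebraic data and constructs the polarization.
Section \ref{Sec:DS} defines the hierarchy and its reduction.
The Hamiltonian system is derived in Section \ref{Sec:Ham}, its symmetry in Section \ref{Sec:Weyl}, and its analytic properties in Section \ref{Sec:PP}.
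The appendices contain a lemma on loop groups and some explicit formulas.

\section{Affine Lie algebra}\label{Sec:Lie}

In this section, we describe the affine Lie algebra as a loop algebra and attach a subalgebra $\mf p$ to the chosen times.

Let $\mf a$ be a complex simple Lie algebra with a nonzero invariant form $(\cdot,\cdot)$.
We identify $\mf a$ with $\ad\mf a$, so that $\mf a$ and its adjoint group $G$ consist of matrices.
Let $\sigma$ be an automorphism of $\mf a$ with $\sigma^m=1$, and put $\varepsilon=e^{2\pi\sqrt{-1}/m}$.
We set
\[
	\mf g=\{X\in\mf a[z,z^{-1}]\mid X(\varepsilon z)=\sigma(X(z))\},\quad
	\vartheta=z\frac{d}{dz},\quad \mf g_k=\mf g\cap\mf az^k.
\]
For a $\sigma$-stable subspace $\mf v\subset\mf a$ we write $\mf v_k=\mf g\cap\mf vz^k$.
By \cite[Chapter 8]{Kac}, $\mf g$ is the derived algebra of an affine Lie algebra modulo its center, with a gradation of some type $(s_0,\ldots,s_\ell)$, $s_i\geq0$.
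All affine Lie algebras and all such gradations occur.

Let $e_i\in\mf g_{s_i}$, $f_i\in\mf g_{-s_i}$ and $h_i=[e_i,f_i]$ $(i=0,\ldots,\ell)$ be Chevalley generators, with $[h_i,e_j]=a_{ij}e_j$.
We have $\mf g=\mf n_-\oplus\mf h\oplus\mf n_+$ with $\dim\mf h=\ell$, and we put $\mf b_+=\mf h\oplus\mf n_+$.
We denote by $(X|Y)$ the constant term of $(X(z),Y(z))$.
This form is invariant, and $\vartheta$ is skew with respect to it.
It pairs $\mf n_+$ with $\mf n_-$, and $\mf n_\pm$ is orthogonal to $\mf h\oplus\mf n_\pm$.
A hat on a subalgebra denotes its completion in $z^{-1}$.

A graded Heisenberg subalgebra is, modulo the center, of the form $\mf s=\bigoplus_k\mf t_k$, where $\mf t$ is a $\sigma$-stable Cartan subalgebra of $\mf a$.
Every class in the classification of \cite{KP} is obtained in this way.
We choose linearly independent elements $\Lambda_k\in\mf t_{n_k}$ with $n_k>0$ $(k=1,\ldots,K)$, where $K\geq1$, and put
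\[
	\xi=\sum_{k=1}^Kt_k\Lambda_k,\quad
	\Lambda=\vartheta(\xi)=\sum_{k=1}^Kn_kt_k\Lambda_k.
\]
The component of $\Lambda$ of degree $d$ is denoted by $\Lambda^{(d)}$.

Let $\Delta$ be the root system of $(\mf a,\mf t)$.
For $\beta\in\Delta$, let $d_\beta$ be the degree of $\beta(\xi)$ in $z$ for generic $t$, with $d_\beta=0$ if $\beta(\xi)$ vanishes identically.
If $d_\beta>0$, the leading coefficient is a linear form $\lambda_\beta(t)$.
We set
\[
	\Delta^*=\{\beta\in\Delta\mid d_\beta>0\},\quad
	\TT=\{t\in\CC^K\mid\lambda_\beta(t)\neq0\ (\beta\in\Delta^*)\}.
\]
From now on $t\in\TT$.
The roots with $d_\beta=0$ define a $\sigma$-stable Levi subalgebra $\mf l=\mf z\oplus\mf l'$ containing $\mf t$.
Here $\mf z$ is its center and $\mf l'=[\mf l,\mf l]$.
The $\Lambda_k$ take values in $\mf z$.
In the cases usually considered, $\mf l=\mf z=\mf t$.

The letter $O$ always denotes a $\sigma$-orbit in $\Delta^*$.
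The degree $d_\beta$ has a constant value $d_O=d_{-O}$ on $O$.
Let $\mf a_O$ be the sum of the root spaces for $\beta\in O$, and put $\mf g_{O,k}=\mf g\cap\mf a_Oz^k$.
Then $\mf g_k=\mf l_k\oplus\bigoplus_O\mf g_{O,k}$, and $\mf g_{O,k}$ is dual to $\mf g_{-O,-k}$.

\begin{lem}\label{Lem:Orbit}
{\rm(1)} The map $\ad\Lambda^{(d_O)}:\mf g_{O,k}\to\mf g_{O,k+d_O}$ is bijective.

{\rm(2)} We have $\dim\mf g_{O,k}\leq1$. Among $d_O$ consecutive values of $k$, exactly $d_O|O|/m$ give a nonzero space.

{\rm(3)} If $O=-O$ and $d_O$ is even, then $\mf g_{O,\pm d_O/2}=0$.
\end{lem}
\begin{proof}
On the root space of $\beta\in O$, the map in (1) is multiplication by $d_O\lambda_\beta(t)z^{d_O}$.
This proves (1).
The automorphism $\sigma$ permutes these root spaces cyclically.
Its eigenvalues on $\mf a_O$ are therefore the $|O|$-th roots of one scalar, each occurring once.
So $\dim\mf g_{O,k}$ is $1$ on one residue class modulo $m/|O|$ and $0$ elsewhere.
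By (1), $m/|O|$ divides $d_O$, and (2) follows.
In (3), the alternating form $(\Lambda^{(d_O)}|[x,y])$ on $\mf g_{O,-d_O/2}$ is nondegenerate by (1).
A space of dimension at most one with such a form is zero.
\end{proof}

We choose positive integers $k_O$ as follows.
If $d_O$ is odd, $k_O=(d_O+1)/2$.
If $d_O$ is even and $O=-O$, then $k_O=d_O/2$.
In the remaining case, one of $k_O$, $k_{-O}$ is $d_O/2$ and the other is $d_O/2+1$.
We define
\[
	\mf p=\prod_{k<0}\mf l_k\oplus\bigoplus_O\prod_{k\geq k_O}\mf g_{O,-k},\quad
	\mf c=\bigoplus_O\bigoplus_{0<k<k_O}\mf g_{O,-k}.
\]
These spaces do not depend on $t$, and $\wh{\mf g}_{<0}=\mf c\oplus\mf p$.
By the choice of $k_O$ and Lemma \ref{Lem:Orbit} (3), the orthogonal complement of $\mf p$ in $\wh{\mf g}$ is
\begin{equation}\label{Perp}
	\mf p^\perp=\prod_{k\leq0}\mf l_k\oplus\bigoplus_O\prod_{k\leq d_O-k_O}\mf g_{O,k}
	\ \supset\ \wh{\mf g}_{\leq0}.
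\end{equation}

\begin{lem}\label{Lem:Pol}
The space $\mf p$ is a subalgebra, and $[\Lambda_k,\mf p]\subset\mf p^\perp$ for all $k$.
Its codimension $\nu$ in $\wh{\mf n}_-$ is given by
\begin{equation}\label{Order}
	2\nu=\frac1m\sum_{\beta\in\Delta}d_\beta+\dim\mf l_0-\ell.
\end{equation}
\end{lem}
\begin{proof}
Let $x\in\mf p$ lie in $\mf l_{-k}$ or in $\mf g_{O,-k}$, and put $d=0$ or $d=d_O$ accordingly.
Then $k\geq\max(1,d/2)$.
Let $x'$, $k'$, $d'$ be a second such triple.
Since $d_{\beta+\beta'}\leq\max(d_\beta,d_{\beta'})$, every orbit $O''$ occurring in $[x,x']$ has $d_{O''}\leq\max(d,d')$.
Hence $k+k'\geq d_{O''}/2+1\geq k_{O''}$, and $[x,x']\in\mf p$.
On $\mf a_O$, the map $\ad\Lambda_k$ vanishes unless $n_k\leq d_O$.
So the second assertion follows from \eqref{Perp}.

By Lemma \ref{Lem:Orbit}, there are $\frac1m\sum d_\beta$ pairs $(O,k)$ with $0\leq k<d_O$ and $\mf g_{O,-k}\neq0$.
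The number of those with $k=0$ is
\[
	\dim\mf g_0-\dim\mf l_0=2\dim(\mf n_-\cap\mf g_0)+\ell-\dim\mf l_0.
\]
On the others, the involution $(O,k)\mapsto(-O,d_O-k)$ exchanges the pairs belonging to $\mf c$ with those belonging to $\mf p$.
Their number is thus $2\dim\mf c$.
As $\nu=\dim(\mf n_-\cap\mf g_0)+\dim\mf c$, we get \eqref{Order}.
\end{proof}

\section{Drinfeld-Sokolov hierarchy}\label{Sec:DS}

In this section, we define the similarity reduction and transfer it to the Borel subalgebra.

Let $G_0$, $G_0^-$ and $G_0^+$ be the connected subgroups of $G$ with Lie algebras $\mf g_0$, $\mf n_-\cap\mf g_0$ and $\mf b_+\cap\mf g_0$.
We also use the groups
\[
	G_{<0}=\exp\wh{\mf g}_{<0},\quad G_-=G_0^-G_{<0},\quad
	P=\exp\mf p,\quad L=\exp\prod_{k<0}\mf l'_k.
\]
Gauge transformations are written as
\[
	g*X=gXg^{-1}+\vartheta(g)g^{-1},\quad\text{so that}\quad
	g(\vartheta-X)g^{-1}=\vartheta-g*X.
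\]

Put $\partial_k=\partial/\partial t_k$.
The hierarchy is given by the Sato equations for a $G_{<0}$-valued function $W$ with holomorphic coefficients:
\begin{equation}\label{Sato}
	\partial_kW=B_kW-W\Lambda_k,\quad B_k=(W\Lambda_kW^{-1})_{\geq0}\quad(k=1,\ldots,K).
\end{equation}
The similarity reduction consists of \eqref{Sato} and the condition
\begin{equation}\label{Sim}
	A:=W*(\Lambda+\rho)\in\mf g_{\geq0},
\end{equation}
where $\rho$ is a constant in
\[
	\mc L=\mf z_0\oplus\prod_{k\leq0}\mf l'_k.
\]
A constant $l\in L$ acts on solutions by $(W,\rho)\mapsto(Wl^{-1},l*\rho)$.
This changes neither $A$ nor $B_k$, and we identify solutions related in this way.

If $\mf l=\mf t$, then $L$ is trivial and $\rho\in\mf t_0$, as in \cite{FS3,Su2}.
In \cite{FS1} one has moreover $\mf t_0=0$, and $\vartheta-A$ is the operator called $\mc M$ there.

Put $R_k=W\Lambda_kW^{-1}$.
Then $\partial_jR_k=[B_j,R_k]$ and $[R_j,R_k]=0$.
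The part of nonnegative degree of $[R_j-B_j,R_k-B_k]$ is zero.
From this, and by differentiating \eqref{Sim}, we get the usual equations
\begin{equation}\label{ZS}
	\partial_jB_k-\partial_kB_j=[B_j,B_k],\quad
	\partial_kA=\vartheta(B_k)+[B_k,A].
\end{equation}

The reduction on the Borel subalgebra is the following system for a $G_-$-valued function $V$ and a constant $\rho\in\mc L$:
\begin{equation}\label{Borel}
	\partial_kV=-C_kV,\quad M:=V*(\Lambda+\rho)\in\mf b_+.
\end{equation}
Here $V\Lambda_kV^{-1}=B_k^++C_k$ with $B_k^+\in\mf b_+$ and $C_k\in\wh{\mf n}_-$.
We write $V=\eta W$ with $\eta\in G_0^-$ and $W\in G_{<0}$.
The components of degree zero of $A$ and $B_k$ are denoted by $A_0$ and $B_{k,0}$.

\begin{lem}\label{Lem:Borel}
If $(\eta W,\rho)$ solves \eqref{Borel}, then $(W,\rho)$ solves \eqref{Sato} and \eqref{Sim}.
Conversely, let $(W,\rho)$ solve these equations near $t^0$, and let $\eta^0\in G_0^-$ conjugate $A_0(t^0)$ into $\mf b_+$.
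Then there is a unique $\eta$ with $\eta(t^0)=\eta^0$ such that $(\eta W,\rho)$ solves \eqref{Borel}.
It is determined by
\begin{equation}\label{Gauss}
	\eta Z_0(\eta^0)^{-1}\in G_0^+,\quad\text{where}\quad
	\partial_kZ_0=B_{k,0}Z_0,\quad Z_0(t^0)=1.
\end{equation}
\end{lem}
\begin{proof}
In negative degrees, the equation $\partial_kV\,V^{-1}=-C_k$ is equivalent to \eqref{Sato}.
In degree zero it says that $\partial_k\eta\,\eta^{-1}+\eta B_{k,0}\eta^{-1}\in\mf b_+$, which is equivalent to \eqref{Gauss}.
The function $Z_0$ exists by \eqref{ZS}, and the Gauss decomposition in $G_0$ gives $\eta$.
By \eqref{ZS} again, $A_0=Z_0A_0(t^0)Z_0^{-1}$.
Hence $M=\eta A\eta^{-1}$ stays in $\mf b_+$.
\end{proof}

\begin{rem}\label{Rem:Chart}
The translates of the big cell by the Weyl group of $\mf g_0$ cover the flag variety of $G_0$.
So $\eta^0$ always exists after the Chevalley generators are conjugated by an element of this finite group, and no solution of the reduction is lost.
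If $A_0(t^0)$ is semisimple, no conjugation is needed.
To see this, apply the same covering to a Cartan subalgebra containing $A_0(t^0)$.
\end{rem}

\section{Hamiltonian system}\label{Sec:Ham}

In this section, we bring the system \eqref{Borel} into the form \eqref{Ham}.
A map is called polynomial if each coefficient of its value is a polynomial in finitely many coefficients of its arguments, over the ring $\CC[\TT]=\CC[t,\lambda_\beta^{-1}]$.

We begin with a formal normal form.
By Lemma \ref{Lem:Pol}, the gauge action of $P$ preserves $\Lambda+\mf p^\perp$.

\begin{lem}\label{Lem:Normal}
Every element of $\Lambda+\mf p^\perp$ has the form $u*(\Lambda+\rho)$ with $u\in P$ and $\rho\in\mc L$.
The pair $(u,\rho)$ is unique up to the action of $L$, and it can be chosen polynomially.
\end{lem}
\begin{proof}
We use the formula
\begin{equation}\label{Exp}
	e^Y*X=X+\frac{e^{\ad Y}-1}{\ad Y}\bigl(\vartheta(Y)+[Y,X]\bigr)\quad(Y\in\wh{\mf g}_{<0}).
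\end{equation}
Suppose the element has been brought to the form $\Lambda+\rho+X$, where $\rho\in\mc L$ and $X\in\mf p^\perp$ has degree at most $j$.
Move the $\mc L$-component of the term of degree $j$ into $\rho$.
What remains of this term is $X^{\mf z}+\sum_OX^O$, with $X^{\mf z}\in\mf z_j$ and $X^O\in\mf g_{O,j}$.
The summand $X^{\mf z}$ is present only if $j<0$.
Put
\[
	Y=-\frac1jX^{\mf z}+\sum_O(\ad\Lambda^{(d_O)})^{-1}X^O.
\]
By \eqref{Perp} we have $Y\in\mf p$.
By \eqref{Exp}, the transformation $e^Y$ removes the term of degree $j$ and leaves the higher terms unchanged.
The product of these transformations converges as $j\to-\infty$, and each step is polynomial.

For uniqueness, suppose that $u*(\Lambda+\rho)=\Lambda+\rho'$ with $\rho,\rho'\in\mc L$.
We must show that $u\in L$.
Write $u=e^Yl$, where $l\in L$ and $Y$ has no $\mf l'$-component, and put $\rho''=l*\rho$.
The element $Y'=\vartheta(Y)+[Y,\Lambda+\rho'']$ has no component in $\mc L$.
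If $Y'\neq0$, then by \eqref{Exp} its highest term is that of $\rho'-\rho''\in\mc L$, which is impossible.
So $Y'=0$.
The map $Y\mapsto Y'$ preserves the $\mf z$-component, on which it is $\vartheta$.
For each $d>0$ it also preserves the component in $\bigoplus_{d_O=d}\mf a_O$, on which its leading part is $-\ad\Lambda^{(d)}$.
It is therefore injective, and $Y=0$.
\end{proof}

Let $y_1,\ldots,y_{\nu_0}$ be root vectors forming a basis of $\mf n_-\cap\mf g_0$, ordered by increasing absolute height.
Let $y_{\nu_0+1},\ldots,y_\nu$ be a basis of $\mf c$ taken from the spaces $\mf g_{O,-k}$, ordered by increasing $k$.
We put
\[
	\gamma(q)=\exp\Bigl(\sum_{i\leq\nu_0}q_iy_i\Bigr)\exp\Bigl(\sum_{i>\nu_0}q_iy_i\Bigr).
\]
By induction on the degree, each element of $G_-$ factors uniquely and polynomially as $\gamma(q)u$ with $u\in P$.

Let $\wt{\mc X}$ be the set of $(t,V,\rho)\in\TT\times G_-\times\mc L$ such that $M=V*(\Lambda+\rho)\in\mf b_+$.
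The group $L$ acts freely on it, and we put $\mc X=\wt{\mc X}/L$.
We define $L$-invariant functions $q_i$, $p_i$ and $\kappa\in\mf h$ by
\begin{equation}\label{Def:qp}
	V=\gamma(q)u\quad(u\in P),\qquad
	p_i=\Bigl(M\Bigm|\frac{\partial\gamma}{\partial q_i}\gamma^{-1}\Bigr),\qquad
	M\in\kappa+\mf n_+.
\end{equation}

\begin{lem}\label{Lem:Coord}
The map $(t,q,p,\kappa):\mc X\to\TT\times\CC^{2\nu}\times\mf h$ is bijective.
There is a bijection $\wt{\mc X}\simeq\mc X\times L$ which is $L$-equivariant and polynomial in both directions.
\end{lem}
\begin{proof}
Fix $t$ and $q$.
By Lemma \ref{Lem:Normal}, the points of $\mc X$ with these values correspond to the elements $M\in\mf b_+$ such that $\gamma^{-1}*M\in\Lambda+\mf p^\perp$.
Since $\gamma^{-1}\vartheta(\gamma)\in\mf p^\perp$, this condition reads
\begin{equation}\label{Cond}
	(M|\gamma y\gamma^{-1})=(\Lambda|y)\quad(y\in\mf p).
\end{equation}
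It places no restriction on $\kappa$.
To give $M-\kappa\in\mf n_+$ is to give the continuous linear form $y\mapsto(M|\gamma y\gamma^{-1})$ on $\wh{\mf n}_-$.
This form is prescribed on $\mf p$ by \eqref{Cond}, and its value at $\gamma^{-1}\partial\gamma/\partial q_i$ is $p_i$.
By the ordering of the basis,
\[
	\gamma^{-1}\frac{\partial\gamma}{\partial q_i}\equiv y_i+\sum_{j>i}c_{ij}(q)y_j\mod\mf p
\]
with polynomials $c_{ij}$.
So each $(p,\kappa)$ gives exactly one $M$, and $M$ is polynomial in $(t,q,p,\kappa)$.
Lemma \ref{Lem:Normal} now gives a polynomial section of $\wt{\mc X}\to\mc X$.
\end{proof}

Both proofs remain valid with coefficients in any commutative $\CC$-algebra.
Hence we may compute with tangent vectors and differential forms on $\wt{\mc X}$ in either description.

By Lemma \ref{Lem:Pol}, the form $(\Lambda_k|\cdot)$ vanishes on $[\mf p,\mf p]$.
So $u\mapsto(\Lambda_k|\log u)$ is a homomorphism $P\to\CC$.
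It is trivial on $L$, because $\mf z$ is orthogonal to $\mf l'$.
With $u$ as in \eqref{Def:qp}, we can therefore define functions on $\mc X$ by
\begin{equation}\label{Def:H}
	H_k=n_k(\Lambda_k|\log u)\quad(k=1,\ldots,K).
\end{equation}
They are computed by finitely many steps of the recursion in Lemma \ref{Lem:Normal}.

\begin{thm}\label{Thm:Ham}
The functions $H_k$ belong to $\CC[\TT][q,p,\kappa]$, and the system \eqref{Ham} with \eqref{Def:H} is compatible.
The map $(V,\rho)\mapsto(q,p,\kappa)$ is a bijection from the local solutions of \eqref{Borel}, modulo $L$, to the local solutions of \eqref{Ham} with constant $\kappa$.
The order $2\nu$ is given by \eqref{Order}.
\end{thm}
\begin{proof}
The $H_k$ are polynomial by Lemma \ref{Lem:Coord}.
For any variation $\delta$ of $(t,V,\rho)$ we have
\begin{equation}\label{Var}
	\delta M=\vartheta(Y)+[Y,M]+E,\quad
	Y=\delta V\,V^{-1},\quad E=V(\delta\Lambda+\delta\rho)V^{-1}.
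\end{equation}
Define vector fields $v_k$ by $v_kt_j=\delta_{jk}$, $v_kV=-C_kV$ and $v_k\rho=0$.
They commute with each other, by the computation which gave \eqref{ZS}.
They also commute with the action of $L$.
The element $R=V\Lambda_kV^{-1}$ satisfies $\vartheta(R)+[R,M]=V\vartheta(\Lambda_k)V^{-1}$.
So \eqref{Var} gives
\[
	v_kM=\vartheta(B_k^+)+[B_k^+,M]\in\mf n_+.
\]
Thus $v_k$ is tangent to $\wt{\mc X}$, and $v_k\kappa=0$.

Fix $\kappa$ and consider the $1$-form
\[
	\Theta=(M|dV\,V^{-1}),
\]
the analogue in our setting of the form studied in \cite{ILP}.
We claim that $v_k$ lies in the kernel of $d\Theta$.
Let $\delta$ be a tangent vector with $\delta\kappa=0$, and write $B=B_k^+$, $C=C_k$.
The Maurer-Cartan equation gives
\[
	d\Theta(v_k,\delta)=(v_kM|Y)+(\delta M|C)-(M|[C,Y]).
\]
Since $\delta M\in\mf n_+$ is orthogonal to $B$, the first term is
\[
	-(B|\vartheta(Y)+[Y,M])=-(B|\delta M-E)=(B|E).
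\]
Since $(\vartheta(Y)|C)=0$ and $([Y,M]|C)=(M|[C,Y])$, the other two terms add up to $(E|C)$.
Hence
\[
	d\Theta(v_k,\delta)=(R|E)=(\Lambda_k|\delta\Lambda+\delta\rho)=0.
\]
The last equality holds because $\delta\Lambda+\delta\rho$ has no component in $\mf z_{-n_k}$.

Next we express $\Theta$ in coordinates.
From $V=\gamma u$ and \eqref{Cond} we obtain
\[\begin{split}
	\Theta&=\sum_ip_i\,dq_i+(\Lambda|du\,u^{-1})
	=\sum_ip_i\,dq_i+(\Lambda|d\log u)\\
	&=\sum_ip_i\,dq_i-\sum_kH_k\,dt_k+d(\Lambda|\log u).
\end{split}\]
Here we used that $\mf p$ is independent of $t$.
It follows that
\begin{equation}\label{TwoForm}
	d\Theta=\sum_idp_i\wedge dq_i-\sum_kdH_k\wedge dt_k.
\end{equation}
The claim now says that the image of $v_k$ on $\mc X$ is the $k$-th vector field of \eqref{Ham}.
So \eqref{Ham} is compatible, and solutions of \eqref{Borel} give solutions of \eqref{Ham}.

To lift a solution of \eqref{Ham} to $\mc X\times L$, we must solve equations $l^{-1}\partial_kl=\zeta_k(t)$, with $\zeta_k$ in the Lie algebra of $L$.
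They are compatible because the $v_k$ commute.
They are solved degree by degree by quadratures, uniquely up to a constant in $L$.
\end{proof}

The invariants coming from $\mf z_0$ also have a uniform expression.

\begin{prop}
Choose the Chevalley generators so that $\mf z_0\subset\mf h$, and define $\chi_i\in\mf z_0^*$ by $[x,y_i]=\chi_i(x)y_i$.
Then
\begin{equation}\label{Invariant}
	\sum_{i=1}^\nu\chi_i(x)q_ip_i=(\kappa-\rho|x)\quad(x\in\mf z_0).
\end{equation}
These functions are first integrals of \eqref{Ham}.
On a dense open set they reduce it to a polynomial Hamiltonian system of order $2\nu-2\dim\mf z_0$.
\end{prop}
\begin{proof}
We pair $\gamma^{-1}*M=u*(\Lambda+\rho)$ with $x$.
We have
\[
	x-\gamma x\gamma^{-1}=\sum_i\chi_i(x)q_i\frac{\partial\gamma}{\partial q_i}\gamma^{-1},
\]
so the left side gives $(\kappa|x)-\sum\chi_i(x)q_ip_i$.
The element $u^{-1}xu-x$ lies in the closure of $[x,\mf p]+[\mf p,\mf p]$, which is orthogonal to $\Lambda+\rho$.
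So the right side gives $(\rho|x)$.
This proves \eqref{Invariant}.
These first integrals do not involve $t$, so the $H_k$ are invariant under the torus action which they generate.

Suppose that all $\chi_i(x)$ vanish.
Then $x$ commutes with $\mf g_0$ and $\mf c$.
By the count in Lemma \ref{Lem:Pol}, for each orbit $O$ one of $\pm O$ occurs in $\mf g_0\oplus\mf c$.
So all roots vanish on $x$, and $x=0$.
Hence some of the $\chi_j$, say for $j\in I$, form a basis of $\mf z_0^*$.
Write $\chi_i=\sum_{j\in I}b_{ij}\chi_j$ for $i\notin I$, and put
\[
	\wt q_i=q_i\prod_{j\in I}q_j^{-b_{ij}},\quad
	\wt p_i=p_i\prod_{j\in I}q_j^{b_{ij}},\quad
	\mu_j=q_jp_j+\sum_{i\notin I}b_{ij}q_ip_i,
\]
with a local choice of branches.
Then $\sum p_i\,dq_i=\sum\wt p_i\,d\wt q_i+\sum\mu_j\,d\log q_j$, and the $\mu_j$ are first integrals.
The reduced Hamiltonians are obtained by substituting $q_j=1$ and $p_j=\mu_j-\sum_ib_{ij}\wt q_i\wt p_i$ for $j\in I$.
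\end{proof}

\section{Affine Weyl group symmetry}\label{Sec:Weyl}

In this section, we show that the transformations of Noumi and Yamada \cite{NY2} act canonically on the system \eqref{Ham}.

Let $\mc W$ be the Weyl group of $\mf g$, with simple reflections $w_0,\ldots,w_\ell$.
We put $\dot w_i=e^{-e_i}e^{f_i}e^{-e_i}$.
For $w\in\mc W$, the corresponding product $\dot w$ is well defined up to $\exp\mf h$.
Let $\mc X_\kappa\simeq\TT\times\CC^{2\nu}$ be the fiber of $\mc X$ over $\kappa$.
We define parameters $\alpha_i$ and polynomials $\varphi_i$ by
\[
	[\vartheta-\kappa,e_i]=\alpha_ie_i,\quad
	\varphi_i=\frac{(M|f_i)}{(e_i|f_i)}\quad(i=0,\ldots,\ell).
\]

\begin{lem}\label{Lem:Phi}
For every $t$ and $\kappa$, the polynomial $\varphi_i$ in $(q,p)$ is nonzero.
\end{lem}
\begin{proof}
For any $g=\gamma u\in G_-$, the sum of $\kappa$ and the $\mf n_+$-component of $g\Lambda g^{-1}$ satisfies \eqref{Cond}.
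If $\varphi_i=0$, it follows that $(\Lambda|g^{-1}f_ig)=0$ for all $g\in G_-$.
Then $\Lambda$ is orthogonal to the ideal of $\mf n_-$ generated by $f_i$.
So $\Lambda$ lies in the subalgebra generated by the $e_j$ with $j\neq i$.
This is a maximal nilpotent subalgebra of a finite-dimensional semisimple subalgebra of $\mf g$, and its elements take nilpotent values.
But $\Lambda$ is nonzero and takes semisimple values.
\end{proof}

We define $r_i$ by keeping $t$ and $\rho$ fixed and setting
\begin{equation}\label{Def:r}
	r_i(V)=g_iV,\quad g_i=\exp\Bigl(-\frac{\alpha_i}{\varphi_i}f_i\Bigr).
\end{equation}

We call $\kappa$ non-resonant if $\ad(\vartheta-\kappa)$ is invertible on $\mf n_+$.
This means that no real root of $\mf g$ vanishes on $\vartheta-\kappa$.
Put $G_+=G_0^+\exp\prod_{k>0}\mf g_k$.
For non-resonant $\kappa$, induction on the height of roots gives a unique $\Phi\in G_+$ with unipotent constant term such that
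\begin{equation}\label{Def:Phi}
	\Phi*\kappa=M.
\end{equation}
The coefficient of $e_i$ in $\log\Phi$ is $\varphi_i/\alpha_i$.
The equation $\vartheta(\Phi)=M\Phi-\Phi\kappa$ has a Fuchsian singularity at $0$ and no other in $\CC$.
So $\Phi$ is entire in $z$ and holomorphic on $\mc X_\kappa$.

\begin{thm}\label{Thm:Weyl}
Each $r_i$ is a birational canonical transformation $\mc X_\kappa\dashrightarrow\mc X_{\kappa+\alpha_ih_i}$ which preserves the system \eqref{Ham}, and $r_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$.
The $r_i$ generate a group isomorphic to $\mc W$.
For non-resonant $\kappa$, the transformation $r_w$ attached to $w\in\mc W$ is given generically by $V\mapsto gV$, where $g\in G_-$ is the unique polynomial in $z^{-1}$ such that
\begin{equation}\label{Char}
	g\,\Phi\,\dot w\in G_+.
\end{equation}
\end{thm}
\begin{proof}
The sum of the positive root spaces other than $\CC e_i$ is stable under $\ad f_i$.
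Moreover,
\[
	e^{c\ad f_i}(\vartheta-\kappa-\varphi_ie_i)
	=\vartheta-\kappa-\varphi_ie_i+c\varphi_ih_i+c(\alpha_i+c\varphi_i)f_i.
\]
Take $c=-\alpha_i/\varphi_i$.
Then $g_i*M\in\mf b_+$, the parameter $\kappa$ becomes $\kappa+\alpha_ih_i$, and $\varphi_i$ is unchanged.
By Lemmas \ref{Lem:Coord} and \ref{Lem:Phi}, $r_i$ is a birational involution.
We also find
\[
	r_i^*\Theta=\Theta+(M|f_i)\,dc=\Theta+(e_i|f_i)\,\alpha_i\,d\log\varphi_i.
\]
So $r_i$ preserves the form \eqref{TwoForm} and the times.
It is therefore canonical and preserves \eqref{Ham}.

Let $\kappa$ be non-resonant.
We have $\Phi=\exp(\varphi_ie_i/\alpha_i)\Phi'$ with $\dot w_i^{-1}\Phi'\dot w_i\in G_+$.
A computation in $SL_2$ shows that
\begin{equation}\label{SL2}
	e^{-f_i/x}e^{xe_i}\dot w_i\in\exp(\CC h_i)\exp(\CC e_i)\quad(x\neq0).
\end{equation}
Hence $g_i\Phi\dot w_i\in G_+$.
This element transforms $\kappa+\alpha_ih_i=\dot w_i^{-1}*\kappa$ into $g_i*M$.
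Up to a right factor in $\exp\mf h$, it is thus the solution of \eqref{Def:Phi} at the image point.
By induction, applying $r_{i_1},\ldots,r_{i_k}$ in this order gives $V\mapsto gV$ with \eqref{Char} for $w=w_{i_1}\cdots w_{i_k}$.
The only polynomial in $z^{-1}$ which lies in both $G_-$ and $G_+$ is $1$.
So $g$ depends only on $w$.
The relations of $\mc W$ therefore hold for non-resonant $\kappa$, and by continuity for all $\kappa$.
The action is faithful because it is faithful on the parameters.
\end{proof}

\section{Painlev\'{e} property}\label{Sec:PP}

In this section, we study the movable singularities of \eqref{Ham}.
We use two known results.
\begin{itemize}
\item[(a)] \emph{Multisummation} \cite[Chapter 7]{PS}.
Let $F$ be a matrix function, meromorphic at $z=\infty$ with a pole of order at most $N$.
A solution of $\vartheta(y)=Fy$ in formal power series in $z^{-1}$ is multisummable in all but finitely many directions.
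Its sum is a solution which is asymptotic to the series in a sector of opening greater than $\pi/N$, bisected by the direction.
Summation respects sums and products.
\item[(b)] \emph{The analytic Fredholm theorem} \cite{ZKKP}.
Let $\mc C_t$ be a holomorphic family of compact operators on a Banach space, over a connected open set in $\CC^K$.
If $1-\mc C_t$ is invertible at one point, then $(1-\mc C_t)^{-1}$ is meromorphic in $t$.
\end{itemize}

Put $N=\max n_k$ and fix $t^1\in\TT$.
Choose a multiple $J>4N$ of $m$, and angles $\theta_j=\theta_0+2\pi j/J$ with $\theta_0$ generic.
Then there are a ball $D$ around $t^1$, relatively compact in $\TT$, and constants $0<\delta<\pi/J$ and $c>0$, such that
\begin{equation}\label{Rays}
	|\operatorname{Re}(\lambda_\beta(t)z^{d_\beta})|\geq c|z|^{d_\beta}\quad
	(\beta\in\Delta^*,\ t\in D,\ |\arg z-\theta_j|\leq\delta).
\end{equation}
The ball $D$ does not depend on any solution.

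Let $(W,\rho)$ be a solution of \eqref{Sato} and \eqref{Sim} near an arbitrary point $t^0\in D$.
Let $\rho_0$ be the constant term of $\rho$.
For large $k$ the map $k+\ad\rho_0$ is invertible on $\mf l'_{-k}$.
By \eqref{Exp}, we may therefore act by $L$ so that $\rho$ is a polynomial in $z^{-1}$.
We put $E=e^{\xi(t)-\xi(t^0)}$.
A matrix function $F$ is called equivariant if $F(\varepsilon z)=\sigma F(z)\sigma^{-1}$.

\begin{lem}\label{Lem:Smooth}
There is a smooth equivariant map $U:\CC\to G$, asymptotic to $W(t^0)$ as $z\to\infty$, such that
\[
	a(z,t)=E\,U^{-1}\bar\partial U\,E^{-1}
\]
satisfies $|a(z,t)|\leq C'e^{-c'|z|}$ on $\CC\times D$ for some $C',c'>0$.
\end{lem}
\begin{proof}
At $t=t^0$ we have $\vartheta(W)=AW-W(\Lambda+\rho)$.
The sector $\theta_{j-1}-\delta\leq\arg z\leq\theta_j+\delta$ has opening less than $\pi/N$.
By (a), the equation has a solution $W_j$ on it, for large $|z|$, which is asymptotic to $W(t^0)$.
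This solution is $G$-valued, since summation preserves the equations defining $G$.
We choose $W_1,\ldots,W_{J/m}$ and define the others by $W_{j+J/m}(\varepsilon z)=\sigma W_j(z)\sigma^{-1}$.

For $|\arg z-\theta_j|\leq\delta$ and large $|z|$, put $X_j=\log(W_j^{-1}W_{j+1})\in\mf a$.
This function decreases faster than any power of $|z|$.
The function $X_j'=e^{-\xi(t^0)}X_je^{\xi(t^0)}$ satisfies $\vartheta(X_j')=[\rho,X_j']$.
This equation is Fuchsian at $\infty$ and preserves the weight spaces of $\mf z$ in $\mf a$.
So each nonzero weight component of $X_j'$ is bounded above and below by powers of $|z|$.
By the decay of $X_j$, only weights $\beta|_{\mf z}$ can occur for which $\beta\in\Delta^*$ and $\operatorname{Re}(\lambda_\beta(t^0)z^{d_\beta})<0$ on this sector.
By \eqref{Rays}, these signs are the same for all $t\in D$.
Hence $EX_jE^{-1}=e^{\xi(t)}X_j'e^{-\xi(t)}$ decreases exponentially, uniformly on $D$.

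Let $\chi$ be a smooth function on $[-\delta,\delta]$ which is $0$ near $-\delta$ and $1$ near $\delta$.
Put $\chi_j=\chi(\arg z-\theta_j)$.
For large $|z|$, define $U=W_j\exp(\chi_jX_j)$ if $|\arg z-\theta_j|\leq\delta$, and $U=W_j$ if $\theta_{j-1}+\delta\leq\arg z\leq\theta_j-\delta$.
Then $U^{-1}\bar\partial U$ is $(\bar\partial\chi_j)X_j$ in the first case and $0$ in the second.
Since $U\to1$ at $\infty$, we can extend $U$ to $\CC$ by multiplying $\log U$ by a radial cut-off function.
\end{proof}

\begin{thm}\label{Thm:PP}
For every $\kappa$, every local solution of the system \eqref{Ham} with \eqref{Def:H} extends meromorphically to the universal covering of $\TT$.
\end{thm}
\begin{proof}
Take a solution near $t^0\in D$ and lift it to a solution $(\eta W,\rho)$ of \eqref{Borel}.
With $a$ as in Lemma \ref{Lem:Smooth}, consider the problem
\begin{equation}\label{Dbar}
	\bar\partial Y=Ya,\quad Y(\infty)=1,
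\end{equation}
for a continuous matrix function on the Riemann sphere.
It is equivalent to $Y=1+\mc C_tY$, where
\[
	(\mc C_tY)(z)=\frac1\pi\int_\CC\frac{Y(\zeta)a(\zeta,t)}{z-\zeta}\,d^2\zeta.
\]
The operator $\mc C_t$ is compact by the Arzel\`{a}-Ascoli theorem, and it is holomorphic in $t\in D$.
If $Y=\mc C_{t^0}Y$, then $YU^{-1}$ is entire and tends to $0$, so $Y=0$.
Thus $1-\mc C_{t^0}$ is invertible.
By (b), \eqref{Dbar} has a solution which is meromorphic in $t\in D$.
It equals $U$ at $t^0$.

Since $a$ decreases exponentially, $Y$ has the asymptotic expansion
\[
	\wh Y=1+\sum_{j\geq1}\frac{z^{-j}}{\pi}\int_\CC\zeta^{j-1}Y(\zeta)a(\zeta,t)\,d^2\zeta,
\]
which may be differentiated in $t$.
Its coefficients are meromorphic on $D$, and $\wh Y(t^0)=W(t^0)$.
For $t$ near $t^0$, put
\[
	F=\partial_kY+Y\Lambda_k-(\wh Y\Lambda_k\wh Y^{-1})_{\geq0}\,Y.
\]
From $\partial_ka=[\Lambda_k,a]$ we get $\bar\partial F=Fa$.
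The expansion shows that $F\to0$ at $\infty$.
Hence $F=\mc C_tF$, and $F=0$.
So $\wh Y$ satisfies \eqref{Sato}.
These equations determine all derivatives at $t^0$ from the initial value.
Therefore $\wh Y=W$, and $W$ is meromorphic on $D$.

The function $Z=YEU^{-1}$ is entire in $z$ and meromorphic on $D$.
It satisfies
\begin{equation}\label{EqZ}
	\partial_kZ=B_kZ,\quad Z|_{t=t^0}=1.
\end{equation}
Its value at $z=0$ is thus the function $Z_0$ of \eqref{Gauss}.
The Gauss decomposition is rational, so $\eta$ is meromorphic on $D$.
By \eqref{Def:qp}, so are $q$ and $p$.

We have shown that each point of $\TT$ lies in a ball $D$ such that every germ of a solution at any point of $D$ extends meromorphically to $D$.
A meromorphic solution is holomorphic at generic points.
So the sheaf of meromorphic solutions is locally constant on $\TT$, and the theorem follows.
\end{proof}

We now look at the poles.

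\begin{thm}\label{Thm:Pole}
Let $\kappa$ be non-resonant.
Take any solution of \eqref{Ham} and any point $t^1$ of the universal covering of $\TT$.
Then there is $w\in\mc W$ such that $r_w$ is regular at the generic points of the solution and transforms it into a solution holomorphic at $t^1$.
\end{thm}
\begin{proof}
We keep the notation of the preceding proof, with $t^0\in D$ a point where the solution is holomorphic.
Multiply $a$ by a radial cut-off function which is $0$ for $|z|\leq R$ and $1$ for $|z|\geq R+1$.
For large $R$, the resulting operator has norm less than $1/2$ for all $t\in D$.
The modified problem \eqref{Dbar} then has a solution $Y_\infty$ which is holomorphic on all of $D$.

Both $Y$ and $Y_\infty$ are equivariant, by uniqueness.
They are also $G$-valued.
Indeed, $\det Y=1$ by Liouville's theorem.
For $x,x'\in\mf a$ the function $Y[Y^{-1}x,Y^{-1}x']$ is entire and bounded, hence equal to $[x,x']$.
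So $Y$ takes values in the identity component of $\operatorname{Aut}\mf a$, and the same argument applies to $Y_\infty$.

Let $\Phi^0$ be the solution of \eqref{Def:Phi} at $t^0$, and let $\eta^0=\eta(t^0)$.
We put
\[
	h=YY_\infty^{-1},\quad
	\Gamma=Y_\infty EU^{-1}(\eta^0)^{-1}\Phi^0,\quad
	b=\eta Z(\eta^0)^{-1}\Phi^0=\eta h\Gamma.
\]
Both $h$ and $\Gamma$ are holomorphic for $|z|>R+1$, and $h(\infty)=1$.
We use the loop groups $\mc G$ and $\mc G_\pm$ of Appendix \ref{Sec:Birk} on the circle $|z|=R+2$.
Let $D'\subset D$ be the set where $1-\mc C_t$ is invertible and $\eta$ is holomorphic.
For $t\in D'$ we have $\eta h\in\mc G_-$, and $b\in\mc G_+$ by \eqref{Gauss}.
By \eqref{ZS} and \eqref{EqZ}, $Z*A(t^0)=A(t)$, so that $b*\kappa=M$.
Thus $b\in\Phi\exp\mf h$.

The map $\Gamma:D\to\mc G$ is holomorphic on all of $D$.
By Lemma \ref{Lem:Birk}, there is $w\in\mc W$ with $\Gamma(t^1)\dot w\in\mc G_-\mc G_+$.
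Hence $g_0\Gamma\dot w\in\mc G_+$ for a $\mc G_-$-valued function $g_0$ which is holomorphic near $t^1$.
For $t\in D'$ near $t^1$, the element $g=g_0h^{-1}\eta^{-1}\in\mc G_-$ satisfies $g\Phi\dot w\in\mc G_+$.

Consider the open subset of $\mc X_\kappa$ on which $\Phi\dot w\in\mc G_-\mc G_+$.
On this set, the element $g\in\mc G_-$ with $g\Phi\dot w\in\mc G_+$ is unique and varies holomorphically.
It is meromorphic at $z=0$ and holomorphic elsewhere, so it is a polynomial in $z^{-1}$.
By Theorem \ref{Thm:Weyl}, the holomorphic map $V\mapsto gV$ agrees with $r_w$ on a dense subset.
So $r_w$ is regular on this open set.
Along our solution we have $W=h\wh Y_\infty$, and therefore
\[
	r_w(V)=g\eta W=g_0\wh Y_\infty.
\]
The right side is holomorphic at $t^1$, and so are its coordinates \eqref{Def:qp}.
\end{proof}

The next example shows that a condition on $\kappa$ is needed.
Its mechanism is that of Bolibruch's counterexample to the Riemann-Hilbert problem \cite{AB}.

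\begin{prop}\label{Prop:Counter}
The conclusion of Theorem {\rm\ref{Thm:Pole}} fails for a system of type $A^{(1)}_2$ with $\kappa=0$.
\end{prop}
\begin{proof}
Take $\mf a=\mf{sl}_3$, $m=1$, and the standard Chevalley generators.
We compute with $3\times3$ matrices, and denote the standard basis of $\CC^3$ by $x_1,x_2,x_3$.
Let $S=\operatorname{diag}(0,1,-1)$, $\Lambda_1=zS$ and $\Lambda_2=z^2S$.
At $t^1=(0,1/2)$ we prescribe
\[
	A=z^2S+zE_{23}+A_0,\quad A_0=E_{13}+E_{32}.
\]
Then $\exp(E_{23}/(2z))*A\in\Lambda+\wh{\mf g}_{\leq0}$.
By Lemma \ref{Lem:Normal}, Remark \ref{Rem:Chart} and Theorem \ref{Thm:Ham}, there is a solution $W$ of \eqref{Sato} and \eqref{Sim}, holomorphic near $t^1$, with this value of $A$.

The matrix $A_0$ is regular nilpotent.
Its only invariant flag is $\CC x_1\subset\CC x_1+\CC x_3$.
Along the solution this flag moves by $Z_0$, normalized at $t^1$, and $B_{1,0}(t^1)=E_{23}$.
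So for generic $t$ near $t^1$ it is transverse to the flag $\CC x_3\subset\CC x_2+\CC x_3$.
Then $\eta$ exists, and we obtain a solution of \eqref{Ham} with $\kappa=0$.

Suppose that some $r_w(V)$ is holomorphic at $t^1$.
The series $r_w(V)W^{-1}$ is a polynomial in $z^{-1}$ of bounded degree.
Its value at $t^1$ is an element $g\in SL_3(\CC[z^{-1}])$ such that $g(\infty)$ is lower unitriangular and $g*A\in\mf b_+$.
The lattice $\mc N=g^{-1}\CC[[z]]^3$ is stable under $\vartheta-A$.
Since $A_0$ is nilpotent, there is a power series $\Psi=1+O(z)$ with $\Psi*A_0=A$.
From $Ax_1=0$ we get $\Psi x_1=x_1$.
The lattice $\Psi^{-1}\mc N$ is stable under $\vartheta-A_0$, hence under its semisimple and nilpotent parts.
So $\Psi^{-1}\mc N=\prod_kz^kF_k$, where the $F_k\subset\CC^3$ are increasing and $A_0$-stable.

If $F_{-1}\neq0$, then $x_1\in F_{-1}$, and $z^{-1}gx_1\in\CC[[z]]^3$.
This is impossible, as $gx_1$ is a nonzero polynomial in $z^{-1}$.
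Hence $\mc N\subset\CC[[z]]^3$, and $g$ is constant.
Then $gA_0g^{-1}$ is upper triangular, so $g$ maps $\CC x_1+\CC x_3$ onto $\CC x_1+\CC x_2$.
This contradicts $gx_3=x_3$.
\end{proof}

\appendix

\section{Birkhoff decomposition}\label{Sec:Birk}

We need a form of the Birkhoff decomposition for twisted loops.
It is standard in the untwisted case \cite[Chapter 8]{PrS}, and we include a proof for completeness.

Fix a circle centered at $0$.
Consider the Banach Lie group of equivariant maps from the circle to $G$ with absolutely convergent Fourier series.
Let $\mc G$ be its identity component.
Let $\mc G_+$ be the group of loops which extend holomorphically to the inside, with value in $G_0^+$ at $0$.
Let $\mc G_-$ be the group of those which extend to the outside, with value in $G_0^-$ at $\infty$.
These groups are connected and meet trivially, and their Lie algebras are complementary.
So multiplication maps $\mc G_-\times\mc G_+$ biholomorphically onto an open subset of $\mc G$.

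\begin{lem}\label{Lem:Birk}
We have $\mc G=\bigcup_{w\in\mc W}\mc G_-\mc G_+\dot w$.
\end{lem}
\begin{proof}
Put $U_i=\exp(\CC e_i)$ and $U_i^-=\exp(\CC f_i)$.
We have $\mc G_+=U_i\mc G_+^i$, where $\mc G_+^i=\mc G_+\cap\dot w_i\mc G_+\dot w_i^{-1}$ is normalized by $\dot w_i$.
Let $\Omega=\bigcup_w\mc G_-\dot w\mc G_+$.

First, $\Omega$ is stable under right multiplication by $\dot w_i$.
Indeed, $\dot w\mc G_+\dot w_i\subset\dot wU_i\dot w_i\mc G_+$.
If $ww_i<w$, then $\dot wU_i\subset\mc G_-\dot w$.
Otherwise $\dot wU_i^-\subset\mc G_-\dot w$, and $U_i\dot w_i\subset\{\dot w_i\}\cup U_i^-\mc G_+$ by \eqref{SL2}.
So $\Omega$ is stable on the right under the group generated by all $U_i$ and $U_i^-$.

This group is dense in $\mc G$.
To see this, consider the elements $X$ such that $\exp(\CC X)$ lies in its closure.
By the Trotter product and commutator formulas, they form a closed Lie subalgebra.
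It contains all $e_i$ and $f_i$, hence the dense subalgebra $\mf g$.
Since $\Omega$ contains a neighborhood of $1$, we conclude that $\Omega=\mc G$.

Finally, $\dot w\mc G_+\subset\mc G_-\mc G_+\dot w$ by induction on the length of $w$.
For if $w=w'w_i>w'$, then
\[
	\dot w\mc G_+=\dot wU_i\mc G_+^i\subset\mc G_-\dot w'\mc G_+^i\dot w_i
	\subset\mc G_-\mc G_+\dot w'\dot w_i.\qedhere
\]
\end{proof}

\section{Explicit formulas}\label{Sec:Ex}

\paragraph{Times of degree one.}
Suppose that all $n_k=1$.
Then $\mf c=0$, $A=\Lambda+A_0$ and $u=W=\exp(Y_1+Y_2+\cdots)$ with $Y_j\in\mf g_{-j}$.
The term of degree $0$ in \eqref{Sim} is $A_0=\rho_0+[Y_1,\Lambda]$.
Pairing the term of degree $-1$ with $\Lambda_k$ gives
\[
	H_k=(\Lambda_k|Y_1)=\frac12([\Lambda_k,Y_1]\,|\,[Y_1,\Lambda]).
\]
Choose root vectors of $(\mf a,\mf t)$ with $(E_\beta,E_{-\beta})=1$.
We obtain
\[
	\sum_kH_k\,dt_k=-\frac12\sum_{\beta\in\Delta^*}(A_0,E_\beta)(A_0,E_{-\beta})\,d\log\lambda_\beta(t).
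\]
Here $A_0=\gamma^{-1}M_0\gamma$, and $M_0\in\kappa+(\mf n_+\cap\mf g_0)$ is determined by $p$ through \eqref{Def:qp}.
For $\sigma=1$ these are the known Hamiltonians of the isomonodromy equations studied in \cite{Bo}.

\paragraph{A higher time.}
Take $\mf a=\mf{sl}_2$ with $(X,Y)=\frac12\operatorname{tr}XY$ in $2\times2$ matrices.
Put $h=E_{11}-E_{22}$, $S=E_{12}+E_{21}$ and $S'=E_{12}-E_{21}$.
Let $\sigma$ be conjugation by $h$, $m=2$, $\Lambda_1=zS$ and $\Lambda_2=z^3S$.
Then $\nu=1$, and we may take $y_1=S'/(2z)$.
Writing $c=3t_2$ and $\kappa h$ for the parameter, we find
\[\begin{split}
	M&=\Bigl(cz^3+\Bigl(t_1-\frac{cq^2}2\Bigr)z\Bigr)S+(cqz^2+\kappa)h-2pzS',\\
	H_1&=\frac{2p^2}c-\frac{cq^4}8+\frac{t_1q^2}2-\kappa q.
\end{split}\]
For $c=-4$ this gives the second Painlev\'{e} equation $q''=2q^3+t_1q-\kappa$.

\paragraph{Type $D^{(1)}_{2n+2}$.}
For the Heisenberg subalgebra of \cite{FS1}, we have $m=\ell=2n+2$ and $|\Delta|=m(4n+2)$.
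The automorphism $\sigma$ acts on $\mf t$ as a product of two negative cycles of length $n+1$.
So $\mf t_k=0$ for even $k$.
For odd $k$, the elements of $\mf t_k$ have the coordinates $(a\varepsilon^{jk}z^k,b\varepsilon^{jk}z^k)_{j=0}^n$ with $a,b\in\CC$.

Keep the $N+1$ times of degree at most $N$, where $N$ is odd, and put $N'=\gcd(N,n+1)$.
Exactly $m(N'-1)$ roots vanish on $\mf t_N$.
They come from the pairs $i\neq j$ in one cycle with $(i-j)N\equiv0$ modulo $n+1$, and they do not vanish on $\mf t_{N-2}$.
Hence \eqref{Order} gives
\[
	2\nu=(4n+2)N-2n-2N'.
\]
For $N=1$ this is the order $2n$ of Sasano's system.

\paragraph{Exceptional types.}
Let $\sigma$ induce a regular elliptic element of order $m$ of the finite Weyl group; see \cite{RLYG}.
Keep all times of degree one.
Then $K$ is the number of degrees of the Weyl group divisible by $m$, and $2\nu=|\Delta|/m-\ell$.
The cases with $K\geq2$ are as follows.
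\[\begin{array}{c|l}
	&(m,K,2\nu)\\\hline
	G_2^{(1)}&(2,2,4)\\
	F_4^{(1)}&(6,2,4),\ (4,2,8),\ (3,2,12),\ (2,4,20)\\
	E_6^{(1)}&(6,2,6),\ (3,3,18)\\
	E_7^{(1)}&(6,3,14),\ (2,7,56)\\
	E_8^{(1)}&(12,2,12),\ (10,2,16),\ (8,2,22),\ (6,4,32),\\
	&(5,2,40),\ (4,4,52),\ (3,4,72),\ (2,8,112)
\end{array}\]
The entry $(6,2,6)$ is the reduction studied in \cite{FS2}.

\end{document}
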